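\documentclass[aps,pra,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\begin{document}

\title{Mode-preserving acceleration of relativistic vortex states in axisymmetric electric fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laguerre--Gauss (LG) states of a Dirac particle in a source-free axisymmetric electrostatic field are treated beyond the scalar paraxial approximation. Spin--orbit coupling, spherical aberration and nonparaxial propagation are included, and all transitions between modes are expressed through three complex integrals of the on-axis potential. Radial mode mixing is shown to have a threshold in the Gouy phase accumulated across the field. If this phase is at most $\arccos(-7/15)\approx117.8^\circ$, every nonzero field mixes the modes, at any energy. If it exceeds $120^\circ$, the leading radial mixing can be removed by an arbitrarily small change of the on-axis potential and field. For any entrance energy, exit energy and incident beam parameters, a field exists in which the leading spin flip vanishes as well. The probability of leaving the initial mode then falls from order $\eta$ to order $\eta^3$ for all LG modes at once, where $\eta$ is the squared paraxial angle. The spherical aberration required by Scherzer's theorem survives only as a phase.
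\end{abstract}
\maketitle

\section{Introduction}
A vortex beam of charged particles is usually described by Laguerre--Gauss (LG) modes, labelled by a radial number $n$ and an orbital angular momentum (OAM) $\hbar\ell$ \cite{Bliokh}. Experiments at high energy need an accelerator that delivers the mode which was injected into it. Axial symmetry does not guarantee this. It conserves only the sum of the OAM and the spin projection, and it does not protect $n$.

Ref.~\cite{Meng} solved the acceleration of LG beams in a uniform field, and Ref.~\cite{Filina} treated nonuniform axial electric and magnetic fields. Ding \textit{et al.}~\cite{Ding} added the radial electric field required by Laplace's equation and obtained equations for the beam width, wavefront curvature and Gouy phase. Their theory is paraxial, omits the spin--orbit term and stops at order $r^2$ in the potential. In that approximation every field preserves every LG mode.

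Several of the omitted effects are known in other settings. Ref.~\cite{Gatalina} calculated spin--OAM mixing in the fringe field of a solenoid. Ref.~\cite{Khan} gave a quantum theory of the aberrations of round magnetic lenses, and Ref.~\cite{Jaffe} studied mode coupling by quartic aberrations in optical cavities. Scherzer's theorem \cite{Scherzer}, with its relativistic extension \cite{Rose}, states that a static, round, charge-free lens without mirror action always has spherical aberration. In accelerator optics, nonlinear terms are commonly cancelled by distributing them over the betatron phase \cite{Brown}.

The aim here is to decide whether a round electrostatic accelerator can preserve vortex modes once these effects are included. Section~\ref{sec:2} carries the theory of Ref.~\cite{Ding} two orders further in the paraxial angle, using perturbation methods like those of Refs.~\cite{Gatalina,Khan,Jaffe}. Section~\ref{sec:3} proves that mixing is unavoidable when the Gouy advance is at most $117.8^\circ$. Section~\ref{sec:4} proves that radial mixing can be cancelled above $120^\circ$, and that there are accelerators which also cancel the spin flip. To our knowledge, the threshold and the existence of these accelerators are new.

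We set $c=1$ and keep $\hbar$. A prime denotes $d/dz$. The particle has no anomalous magnetic moment.

\section{Relativistic quantum mechanics of LG beams beyond the paraxial approximation}\label{sec:2}
Consider a stationary state of total energy $\mathbb E$ in a potential $\mathcal V$ with on-axis value $V(z)$. Put $\epsilon(z)=\mathbb E-eV(z)>m$ and $P=\sqrt{\epsilon^2-m^2}$. Laplace's equation gives
\begin{equation}\label{eq:E}
\mathcal E\equiv\mathbb E-e\mathcal V=\epsilon-\tfrac14\epsilon''r^2+\tfrac1{64}\epsilon''''r^4-\cdots .
\end{equation}
The function $\epsilon$ is smooth, and it is constant on each side of an interval $[z_i,z_f]$.

Let $L$ be the longitudinal scale of the field and of the beam envelope. The small parameter is $\eta=\hbar/(PL)$, and $r/L$ and $p_\perp/P$ are of order $\eta^{1/2}$. All expansions are asymptotic in $\eta$ at fixed field shape and fixed mode numbers.

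The upper spinor $\psi$ of the Dirac equation obeys
$\bm\sigma\cdot\bm p\,(\mathcal E+m)^{-1}\bm\sigma\cdot\bm p\,\psi=(\mathcal E-m)\psi$.
Substituting $\psi=\sqrt{\mathcal E+m}\,\chi$ and using $\nabla^2\mathcal E=0$ gives the exact equation
\begin{equation}\label{eq:exact}
\Big[(\bm p-\hbar\bm A)^2-\mathcal E^2+m^2+\tfrac14\hbar^2(\nabla G)^2\Big]\chi=0,\qquad
G=\ln(\mathcal E+m),\quad \bm A=\tfrac12\bm\sigma\times\nabla G .
\end{equation}
Outside the field, $\chi$ is proportional to the Foldy--Wouthuysen spinor. From now on $\bm r$ and $\bm p$ are transverse vectors.

Equation~\eqref{eq:exact} has the form $\Pi^2\chi=\mathcal K^2\chi$, with
\begin{equation}
\Pi=-i\hbar\partial_z-\hbar A_z,\qquad
\mathcal K^2=\mathcal E^2-m^2-(\bm p-\hbar\bm A_\perp)^2-\tfrac14\hbar^2(\nabla G)^2 .
\end{equation}
Powers of $\mathcal K$ are defined by expansion about $P$. For the forward wave, take $\chi=\mathcal K^{-1/2}\Psi$ with $\Pi\Psi=\mathcal K\Psi$. Writing $\partial B=[\partial_z-iA_z,B]$ for an operator $B$, we find
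\begin{equation}
(\Pi^2-\mathcal K^2)\chi=-i\hbar\,\mathcal K^{-1/2}\big[\mathcal K^{1/2},\partial\mathcal K^{1/2}\big]\Psi-\hbar^2\big(\partial^2\mathcal K^{-1/2}\big)\Psi .
\end{equation}
The first term is $O(\eta^3)$, because $\mathcal K-P=O(\eta)$. Up to $O(\eta^3)$, the coefficient in the second term is a scalar function of $z$, and an overall phase of $\Psi$ cancels it.

Hence $i\hbar\Psi'=-(\mathcal K+\hbar A_z)\Psi$ to the accuracy needed. Expanding and dropping scalar functions of $z$ gives $i\hbar\Psi'=[H_2+H_3+H_4+O(\eta^{5/2})]\Psi$, where
\begin{subequations}\label{eq:H}
\begin{align}
H_2&=\frac{p^2}{2P}+\frac{\epsilon\epsilon''}{4P}r^2,\\
H_3&=\frac{\hbar}{4(\epsilon+m)}\Big[\bm\sigma\times\Big(\frac{2\epsilon'}{P}\bm p+\epsilon''\bm r\Big)\Big]_z,\\
H_4&=h_4+\frac{\hbar\epsilon''\sigma_zL_z}{4P(\epsilon+m)},\qquad
h_4=\frac{p^4+\epsilon\epsilon''r^2p^2}{8P^3}+\Big(\frac{m^2\epsilon''^2}{32P^3}-\frac{\epsilon\epsilon''''}{64P}\Big)r^4 .
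\end{align}
\end{subequations}
Products are Weyl ordered. The Weyl-ordered product of two quadratic operators differs from their symmetrized product only by a constant.

The motion under $H_2$ is solved by the standard complex-ray method \cite{Lewis}. Let $u=\rho e^{i\mu}$ satisfy
\begin{equation}\label{eq:ray}
(Pu')'+\frac{\epsilon\epsilon''}{2P}u=0,\qquad P\rho^2\mu'=1 .
\end{equation}
The Heisenberg operators are $\bm r(z)=\sqrt{\hbar/2}\,(u\bm a^\dagger+u^*\bm a)$ and $\bm p=P\bm r'$, where $\bm a=(a_x,a_y)$ are constant annihilation operators. The LG modes are the common eigenstates of $L_z$ and $N=\bm a^\dagger\cdot\bm a+1=2n+|\ell|+1$. Their width is $w=\sqrt{2\hbar}\,\rho$ and their Gouy phase is $N\mu$. The function $f=iPu'/(\hbar u)$ obeys $f^2+i(P/\hbar)f'=\epsilon\epsilon''/(2\hbar^2)$. This is the beam-parameter equation of Ref.~\cite{Ding}, which is thus the lowest order of Eq.~\eqref{eq:H}. The Gouy advance across the field is
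\begin{equation}
M=\mu(z_f)-\mu(z_i)=\int_{z_i}^{z_f}\frac{2\hbar\,dz}{Pw^2}.
\end{equation}

Beyond the paraxial order, the incoming and outgoing modes must be defined so that free flight does not mix them. We take their flux-normalized angular spectra to be LG functions of $\tilde{\bm p}$, where $\bm p=\tilde{\bm p}\sqrt{1-\tilde p^2/4P^2}$. Then $p_z=P-\tilde p^2/2P$ exactly, as in Ref.~\cite{Aiello}. To the present order, this amounts to applying $e^{-ib/\hbar}$ to the paraxial modes at $z_i$ and $z_f$, with
\begin{equation}
b=\frac{(\bm r\cdot\bm p)\,p^2}{8P^2}.
\end{equation}
In free space $db/dz=h_4$, as required. Another scalar quartic generator with this property can differ from $b$ only by multiples of $L_z^2$ and $p^4$. The first only rephases the modes, and the second would need an extra length scale.

In the interaction picture of $H_2$, the transfer operator between these modes is
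\begin{equation}\label{eq:U}
U=1-iX-\tfrac12X^2-iW-i\Theta+O(\eta^{3/2}),\qquad
X=\frac1\hbar\int H_3\,dz,\quad W=\frac1\hbar\Big(\int h_4\,dz-b\Big|_{z_i}^{z_f}\Big).
\end{equation}
Here $\Theta$ collects the last term of $H_4$ and the ordering correction from $[H_3(z_1),H_3(z_2)]$. For $\bm\xi_j=\alpha_j\bm r+\beta_j\bm p$,
\[
[(\bm\sigma\times\bm\xi_1)_z,(\bm\sigma\times\bm\xi_2)_z]=2i(\alpha_1\beta_2-\alpha_2\beta_1)(\hbar+\sigma_zL_z).
\]
Therefore $\Theta$ is a real combination of $1$ and $\sigma_zL_z$, and it causes no transitions.

Introduce $K_+=K_-^\dagger=\bm a^\dagger\cdot\bm a^\dagger/2$, which acts as
$K_+|n,\ell\rangle=\nu_n|n+1,\ell\rangle$ with $\nu_n^2=(n+1)(n+|\ell|+1)$.
With $G$ now taken on the axis, one integration by parts gives
\begin{equation}\label{eq:J}
X=\sqrt{\hbar/2}\,\big[\bm\sigma\times(J\bm a^\dagger+J^*\bm a)\big]_z,\qquad
J=\frac14\int\big(G'u'+G'^2u\big)\,dz ,
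\end{equation}
and $X^2=\hbar(|J|^2N+J^2K_++J^{*2}K_-)$.

The symbol of $W$ is a quadratic form in $\bm a^*\cdot\bm a$, $\bm a\cdot\bm a$ and $\bm a^*\cdot\bm a^*$. Since $|\bm a\cdot\bm a|^2=(\bm a^*\cdot\bm a)^2-L_z^2/\hbar^2$, it is fixed up to a multiple of $L_z^2$ by its values on the meridional rays $r=\rho\cos(\mu-\alpha)$, $p=Pr'$. On these rays define
\begin{equation}\label{eq:S}
S(\alpha)=\int_{z_i}^{z_f}h_4\,dz-\tfrac18Prr'^3\Big|_{z_i}^{z_f}=\sum_{j=-2}^{2}S_je^{-2ij\alpha}.
\end{equation}
Up to a constant and a multiple of $L_z^2$, it follows that
\begin{equation}\label{eq:W}
W=4\hbar S_0N^2+4\hbar\big(S_1\{N,K_+\}+4S_2K_+^2+\mathrm{H.c.}\big).
\end{equation}

Thus the three numbers $J$, $S_1$ and $S_2$ determine all transitions. The spin flips, and $\ell$ changes by one unit, with the leading-order probability
\begin{equation}\label{eq:flip}
\mathcal P_{\rm flip}=\hbar|J|^2(2n+|\ell|+1)=O(\eta).
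\end{equation}
At fixed spin and $\ell$, the upward amplitudes are
\begin{equation}\label{eq:amp}
U_{n+1,n}=-\hbar\nu_n\big[8i(N+1)S_1+\tfrac12J^2\big],\qquad
U_{n+2,n}=-16i\hbar\,\nu_n\nu_{n+1}S_2 .
\end{equation}
The downward amplitudes come from the conjugate terms in $W$ and $X^2$.

For every mode, the probability of leaving it is therefore of order $\eta$ if $J\ne0$. It is of order $\eta^2$ if $J=0$ and $(S_1,S_2)\ne(0,0)$. It is $O(\eta^3)$ if and only if
\begin{equation}\label{eq:cond}
J=S_1=S_2=0 .
\end{equation}
We call a field satisfying Eq.~\eqref{eq:cond} mode preserving. The condition depends on the incident width and curvature, but not on $n$, $\ell$ or the spin.

\section{Unavoidable mode mixing in fields with a small Gouy advance}\label{sec:3}
We first write $S$ as a sum of squares, following Scherzer's idea \cite{Scherzer,Rose}. The form needed here must hold at all energies and for all meridional rays. Put
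\[
g=\frac{P'}{P},\qquad s=\frac{\epsilon\epsilon''}{P^2},\qquad y=\frac{r'}{r},\qquad
\kappa=\frac{m^2}{\epsilon^2}\in(0,1),\qquad k=2+3\kappa .
\]
These quantities satisfy
\begin{equation}\label{eq:rules}
y'=-y^2-gy-\tfrac12s,\qquad g'=s-(1+\kappa)g^2,\qquad \kappa'=-2\kappa(1-\kappa)g .
\end{equation}
All integrands below are polynomials in $r$ and $r'$, so zeros of $r$ cause no difficulty.

Integrate the $\epsilon''''$ term of $h_4$ twice by parts, using
\[
(\epsilon r^4/P)''=(\epsilon r^4/P)\big[12y^2-(4+8\kappa)gy-(2+\kappa)s+3\kappa g^2\big].
\]
This gives $64\int h_4\,dz=\int Pr^4Q_0\,dz$, where
\begin{equation}
Q_0=ks^2+s\big[-4y^2+(4+8\kappa)gy-3\kappa g^2\big]+8y^4 .
\end{equation}
Now let $Y=8y^3+8gy^2+(4+\kappa)g^2y+(2+\frac92\kappa)g^3$. Equation~\eqref{eq:rules} yields
\begin{equation}
\frac{(Pr^4Y)'}{Pr^4}=8y^4-4sy^2+2\kappa sgy-(4+5\kappa)g^2y^2+(4+13\kappa)sg^2+6\kappa g^3y-\big(4+24\kappa+\tfrac92\kappa^2\big)g^4 .
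\end{equation}
At both ends $Pr^4Y=8Prr'^3$, which is $64$ times the boundary term in Eq.~\eqref{eq:S}. Subtraction gives $64S=\int Pr^4Q\,dz$ with
\begin{equation}\label{eq:Q}
Q=ks^2+2ksgy-(4+16\kappa)sg^2+(4+5\kappa)g^2y^2-6\kappa g^3y+\big(4+24\kappa+\tfrac92\kappa^2\big)g^4 .
\end{equation}
Complete the squares in $s$ and then in $y$, and note that $(\sqrt k\,gr)'=\sqrt k\,r\,[s+gy-(2+8\kappa)g^2/k]$. The result is
\begin{align}
64S&=\int Pr^2\bigg\{\big[(\sqrt k\,gr)'\big]^2+2(1+\kappa)g^2\Big(r'+\frac{2+5\kappa}{2+2\kappa}\,gr\Big)^2+\mathcal R\,g^4r^2\bigg\}dz,\label{eq:sos}\\
\mathcal R&=\frac{\kappa\,(27\kappa^3-14\kappa^2-20\kappa+12)}{2(1+\kappa)k}
=\frac{\kappa\,[(3\kappa-2)^2k+4(1-\kappa)^2]}{2(1+\kappa)k}>0 .\nonumber
\end{align}
If $S(\alpha)=0$, then $\sqrt k\,gr$ is constant, hence zero, and there is no field. Every nonzero field thus has $S(\alpha)>0$ for all $\alpha$, which contains Scherzer's theorem. This positivity does not exclude Eq.~\eqref{eq:cond}, because $S_1=S_2=0$ only requires $S(\alpha)$ to be constant. A stronger inequality is needed.

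Suppose that $M\le\arccos(-7/15)$. Choose the constant phase of $u$ so that $|\mu|\le M/2$ on $[z_i,z_f]$. This does not change $|S_1|$ or $|S_2|$. Put $\theta=2\mu$ and $x=\cos\theta\in[-7/15,1]$, and let a dot denote $d/d\theta$. On real functions of $\alpha$ with the Fourier expansion \eqref{eq:S}, define the linear functional
\begin{equation}
\Lambda[S]=\mathrm{Re}\,(40S_1-144S_2).
\end{equation}
It vanishes on constants. For $c=\cos(\mu-\alpha)$ it gives
\begin{equation}
\Lambda[c^4]=F\equiv10\cos\theta-9\cos2\theta=9+10x-18x^2 .
\end{equation}
The function $F$ is concave in $x$, with end values $31/75$ and $1$, so it is positive throughout the field. Differentiation gives $\Lambda[c^3\dot c]=\dot F/4$ and $\Lambda[c^2\dot c^2]=(\ddot F+F)/12$. For real $A$ and $B$ independent of $\alpha$, we obtain
\begin{align}
\Lambda\big[c^2(Ac+B\dot c)^2\big]&=F\Big(A+\frac{B\dot F}{4F}\Big)^2+\frac{\Gamma}{F}B^2,\label{eq:Lam}\\
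\Gamma&=\frac{F(\ddot F+F)}{12}-\frac{\dot F^2}{16}=\frac{25x^2+90x-106}{4}.\nonumber
\end{align}

Set $Z=\sqrt k\,g\rho$, which vanishes at both ends, and $\lambda=2(1+\kappa)/k\in[\frac45,1]$. Since $d\theta=2\,dz/(P\rho^2)$, the three terms of Eq.~\eqref{eq:sos} become
$2c^2(\dot Zc+Z\dot c)^2d\theta$, then $2\lambda Z^2c^2(Ac+\dot c)^2d\theta$ for a real $A(\theta)$, and finally a nonnegative multiple of $c^4$.
Apply $\Lambda$ to each. We keep the first term exactly, drop the square in Eq.~\eqref{eq:Lam} from the second, and drop the third:
\begin{equation}
32\Lambda[S]\ge\int\Big[F\dot Z^2+\tfrac12\dot FZ\dot Z+\frac{\ddot F+F}{12}Z^2+\frac{\lambda\Gamma}{F}Z^2\Big]d\theta .
\end{equation}
Integrate the second term by parts, and add the derivative of $\varphi Z^2$ for a smooth function $\varphi(\theta)$. This gives
\begin{align}
32\Lambda[S]&\ge\int\Big[F\Big(\dot Z+\frac{\varphi Z}{F}\Big)^2+\frac{\Delta-(1-\lambda)\Gamma}{F}Z^2\Big]d\theta,\label{eq:ineq}\\
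\Delta&=F\Big(\dot\varphi+\frac F6-\frac{\ddot F}{12}\Big)-\varphi^2-\frac{\dot F^2}{16}.\nonumber
\end{align}

We choose
\begin{equation}
\varphi=\Big(3x+2+\frac6q\Big)\sin\theta,\qquad q=15x+7 .
\end{equation}
If $q=0$ at the ends, $\varphi Z^2$ still tends to zero there, because $Z$ is smooth and vanishes. For this choice,
\[
\Delta=F\Big(\frac32+\frac92x-3x^2+\frac{42x+90}{q^2}\Big)-(1-x^2)\Big[\Big(3x+2+\frac6q\Big)^2+\Big(\frac52-9x\Big)^2\Big]
=\Delta_0+\frac{\Delta_1}{q^2},
\]
where, with $t=1-x$,
\begin{align}
\Delta_0&=\tfrac{13}4+\tfrac{177}2x-\tfrac{355}4x^2-144x^3+144x^4=3+\tfrac14t^2+xt(89-144x^2),\\
\Delta_1&=606+666x-1536x^2-144x^3+540x^4=132+t\,(474+1140x-396x^2-540x^3).
\end{align}
We now check that $\Delta-(1-\lambda)\Gamma\ge F/32$.

Take first $0\le x\le1$. Here $\Delta_1\ge132+474t$, $q^2\le484$ and $F\le1+26t$, so $\Delta_1/q^2\ge F/32+0.24$. For $x\le7/9$ we have $\Delta_0\ge3$. For $x\ge7/9$ we have $144x^2-89\le55-256t$, so $\Delta_0\ge3-55^2/1024>0$. The function $\Gamma$ is increasing. If $x\le0.95$, then $(1-\lambda)\Gamma\le\Gamma(0.95)/5<0.11$. If $x\ge0.95$, then $\Delta_0\ge3-55/20=0.25$ and $(1-\lambda)\Gamma\le\Gamma(1)/5=0.45$. The inequality holds in both cases.

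Take next $-7/15<x\le0$, where $\Gamma<0$, $F\le9$ and $0<q\le7$. On this interval $\Delta_1$ is concave, with end values $352/375$ and $606$. Hence $\Delta_1\ge606q/7$. Also
$-\Delta_0\le|x|(\frac{177}{2}+\frac{355}{4}|x|-144x^2)\le103|x|$ and $|x|q\le49/60$. Therefore
\[
\Delta\ge\frac1q\Big(\frac{606}{7}-\frac{103\cdot49}{60}\Big)>\frac13>\frac{F}{32}.
\]

Finally, $Z^2d\theta=2kg^2dz/P$ and $k\ge2$. Equation~\eqref{eq:ineq} then proves that
\begin{equation}\label{eq:bound}
40|S_1|+144|S_2|\;\ge\;\mathcal B\equiv\frac1{256}\int\frac{P'^2}{P^3}\,dz
\qquad\text{whenever}\quad M\le\arccos\Big(-\frac7{15}\Big)\approx117.8^\circ .
\end{equation}
\emph{No nonzero axisymmetric electrostatic field with such a Gouy advance is mode preserving, whatever the energy and the shape of the potential.}

Even if $J=0$, every mode leaks at order $\eta^2$. Indeed, $\nu_{n+1}^2\ge2(N+1)$, so Eq.~\eqref{eq:amp} and the Cauchy--Schwarz inequality give
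\begin{equation}
|U_{n+1,n}|^2+|U_{n+2,n}|^2\ge128\hbar^2(N+1)\nu_n^2\big(|S_1|^2+4|S_2|^2\big)\ge\frac{(N+1)\nu_n^2}{53}\,\hbar^2\mathcal B^2 .
\end{equation}

\section{Cancellation of mode mixing in lenses and accelerators}\label{sec:4}
The constructions below use short ripples of the on-axis potential. Their limits are controlled by the reduced ray $v=\sqrt P\,r$ \cite{HK}. By Eq.~\eqref{eq:rules},
\begin{equation}\label{eq:picht}
v''+\tfrac14(1+2\kappa)g^2v=0,\qquad r'=P^{-1/2}\big(v'-\tfrac12gv\big).
\end{equation}

Consider first the radial mixing. Let $\zeta$ be a smooth function of compact support, and add $\delta^{3/2}\zeta((z-z_j)/\delta)$ to $\epsilon$. As $\delta\to0$, the changes of $\epsilon$ and $\epsilon'$ tend uniformly to zero. By Eqs.~\eqref{eq:picht} and \eqref{eq:J}, so do the changes of $u$, $u'$ and $J$. The change of $\epsilon''$ tends to zero in $L^1$, but the integral of its square stays fixed. Only the term $ks^2$ in Eq.~\eqref{eq:Q} is affected in the limit, and
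\begin{equation}\label{eq:plate}
S(\alpha)\to S(\alpha)+\tau_j\cos^4(\mu_j-\alpha),\qquad
\tau_j=\frac{k\epsilon^2\rho^4}{64P^3}\bigg|_{z_j}\int\Big(\frac{d^2\zeta}{dt^2}\Big)^2dt ,
\end{equation}
where $\mu_j=\mu(z_j)$. The ripple adds spherical aberration of any chosen strength $\tau_j\ge0$ and no focusing. It shifts $\bm S=(S_1,S_2)\in\mathbb C^2$ by $\tau_j\bm e(\mu_j)$, where $\bm e(\mu)=(e^{2i\mu}/4,\;e^{4i\mu}/16)$.

Suppose that $M>2\pi/3$. Then the nonnegative combinations of the vectors $\bm e(\mu)$ at interior points fill $\mathbb C^2$. Otherwise this convex cone would lie in a half-space, and some nonzero real linear functional would be nonnegative on every such $\bm e(\mu)$. However,
\begin{equation}
\bm e(\mu)+\bm e(\mu+\pi/3)+\bm e(\mu+2\pi/3)=0 .
\end{equation}
The functional would then vanish on $\bm e(\mu)$ for an interval of $\mu$, which is impossible for a nonzero trigonometric polynomial.

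Represent the four real basis vectors of $\mathbb C^2$ and their negatives in this way. This gives finitely many points $z_j$ and continuous functions $\tau_j(\bm\omega)\ge0$ such that $\sum_j\tau_j(\bm\omega)\bm e(\mu_j)=\bm\omega$ for all $\bm\omega\in\mathbb C^2$. Insert ripples of strengths $\tau_j(\bm\omega-\bm S)$, with $\bm\omega$ in a closed ball about the origin, and call the new coefficients $\bm S_\delta(\bm\omega)$. They are continuous in $\bm\omega$ and tend uniformly to $\bm\omega$ as $\delta\to0$. For small $\delta>0$, the map $\bm\omega\mapsto\bm\omega-\bm S_\delta(\bm\omega)$ therefore sends the ball into itself. Brouwer's fixed-point theorem gives a point where $\bm S_\delta=0$ exactly.

\emph{Thus any field with $M>120^\circ$ can be brought to $S_1=S_2=0$ by a smooth change that is arbitrarily small in both $V$ and $V'$.} The entrance and exit energies are unchanged.

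We now cancel the spin flip as well. Write $\gamma=\epsilon/m$, and let the entrance and exit values $\gamma_i,\gamma_f>1$ be given. The integral in Eq.~\eqref{eq:J} defines a real linear functional $j(r)$ on rays, and $J=j(u)$ vanishes exactly when $j=0$. The accelerator has three parts: a uniform field from $\gamma_i$ to an intermediate value $\gamma_c$, a train of weak einzel lenses at $\gamma_c$, and a uniform field from $\gamma_c$ to $\gamma_f$. We first take the lenses to be thin and the field edges to be sharp.

A thin lens is the limit of the ripple $\delta^{1/2}\zeta((z-z_0)/\delta)$. Here $g$ tends to zero in $L^1$, while $\int g^2dz$ has a finite limit. Equation~\eqref{eq:picht} shows that $r'$ jumps by $-\Phi r$, where $\Phi=\frac14(1+2\kappa)\int g^2dz$ can have any positive value. Since $G'=g(1-1/\gamma)$ and $v'$ stays bounded, the contribution of the lens to $j$ tends to
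\begin{equation}\label{eq:C}
\frac r4\int\Big(G'^2-\frac12G'g\Big)dz=C\,\Phi r,\qquad C=\frac{(\gamma_c-1)(\gamma_c-2)}{2(\gamma_c^2+2)}.
\end{equation}
The whole train therefore contributes $C(r'_a-r'_b)$, where $a$ and $b$ label its entrance and exit. Let $\mathsf T$ be its transfer matrix for $(r,r')$. As a row vector acting on $(r_a,r'_a)$,
\begin{equation}\label{eq:j}
j=j_a+j_b\mathsf T .
\end{equation}
Here $j_a$ is the contribution of the first uniform section plus $Cr'_a$, and $j_b$ is that of the second section minus $Cr'_b$. Neither depends on the train.

Inside a uniform section, $r=1$ is a ray. The quantity $r'+gr/2$ is continuous at a sharp edge, so this ray has slope $\gamma_c\gamma'/[2(\gamma_c^2-1)]$ at the adjacent end of the train. On the two rays of this kind, $j_a$ and $j_b$ take the respective values
\begin{equation}
\frac{\gamma'}4\Big(\frac1{\gamma_i+1}-\frac2{\gamma_c^2+2}\Big),\qquad
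\frac{\gamma'}4\Big(\frac2{\gamma_c^2+2}-\frac1{\gamma_f+1}\Big),
\end{equation}
where $\gamma'$ is the gradient in the section concerned. Choose $\gamma_c>1$ different from $\gamma_i$, $\gamma_f$, $\sqrt{2\gamma_i}$ and $\sqrt{2\gamma_f}$. Then $j_a$ and $j_b$ are nonzero. The group $SL(2,\mathbb R)$ acts transitively on nonzero row vectors. Hence $j=0$ for some $\mathsf T_0$, and the map $\mathsf T\mapsto j$ has rank two there.

Every matrix in $SL(2,\mathbb R)$ is realized by a train. To see this, let $\mathsf D(d)$ be a drift of length $d>0$ and $\mathsf L(\Phi)$ a lens of power $\Phi>0$. The product $\mathsf L(2/d)\mathsf D(d)$ has zero trace, so its fourth power is the identity. The inverse of every drift and every lens is therefore a train, and these shears generate the group. We use trains of the form
\begin{equation}
\mathsf T=\mathsf T_1\,\mathsf L(\Phi_2)\mathsf D(d)\mathsf L(\Phi_1)\,\big[\mathsf L(2/d_0)\mathsf D(d_0)\big]^4 ,
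\end{equation}
with $\mathsf T_1$ fixed so that $\mathsf T=\mathsf T_0$ at some positive $(\Phi_1,d,\Phi_2)$. These three parameters are local coordinates on $SL(2,\mathbb R)$. There is consequently a continuous family of trains, labelled by a complex number $\xi$ with $|\xi|\le\xi_0$, for which $J=\xi$. The four-cell block is traversed first and does not depend on $\xi$. Its Gouy advance is a positive multiple of $2\pi$, because its matrix is the identity.

Now smooth the edges and give the lenses a small finite width. By Eqs.~\eqref{eq:picht} and \eqref{eq:J}, this can be done with $|J-\xi|\le\xi_0/3$ on the whole disc, and with the advance of the block still above $2\pi/3$. Fix this smoothing. The coefficients $\bm S(\xi)$ are then continuous and bounded. Place ripples of the type \eqref{eq:plate} in the block, with strengths $\tau_j(\bm\omega-\bm S(\xi))$ and $|\bm\omega|\le\omega_0$. For small $\delta$, the resulting coefficients obey
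\begin{equation}\label{eq:brouwer}
|J_\delta-\xi|\le\xi_0/2,\qquad |\bm S_\delta-\bm\omega|\le\omega_0/2 .
\end{equation}
Brouwer's theorem, applied to $(\xi,\bm\omega)\mapsto(\xi-J_\delta,\bm\omega-\bm S_\delta)$, gives an exact solution of Eq.~\eqref{eq:cond}.

\emph{For any entrance and exit energies and any incident width and curvature, there is therefore a smooth axisymmetric electrostatic field that carries every mode $(n,\ell,\sigma_z)$ into the same mode with probability $1-O(\eta^3)$.}

The potential can also be made an exact solution of Laplace's equation. Before applying Brouwer's theorem, convolve the whole family $\epsilon(z)$ with a narrow Gaussian, and extend the integrals over the resulting Gaussian tails. The coefficients change uniformly little, so Eq.~\eqref{eq:brouwer} leaves enough margin for the same argument. The function $\epsilon$ is then entire, and $\mathcal E=\frac1{2\pi}\int_0^{2\pi}\epsilon(z+ir\cos\phi)\,d\phi$ is harmonic everywhere.

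\section{Discussion}
A mode-preserving accelerator does not contradict Scherzer's theorem. By Eq.~\eqref{eq:sos}, $S_0$ is always positive, and the correcting ripples increase it. Their role is to make the aberration diagonal in the LG basis. By Eq.~\eqref{eq:W}, the Gouy phase becomes
\begin{equation}
\Phi_G=NM+4\hbar S_0N^2+(\text{terms independent of }n),\qquad S_0>0 .
\end{equation}
A single mode keeps its shape, while the components of a superposition acquire these extra phases.

The mixing cannot be absorbed into better values of the beam width and curvature. A common change of these parameters of order $\eta$ adds a fixed multiple of $\nu_n$ to $U_{n+1,n}$. It can cancel the $S_1$ term for one value of $N$ only, and it leaves $U_{n+2,n}$ unchanged.

The sizes of the effects can be read from a single thin lens, for which $S=\tau\cos^4(\mu-\alpha)$. In terms of its spherical aberration coefficient $C_s$ and the angle $\vartheta=\Phi w$, one has $\hbar\tau=PC_s\vartheta^4/(16\hbar)$. For $n=0$ and negligible $J$, Eq.~\eqref{eq:amp} gives the radial loss
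\[
2(\hbar\tau)^2(|\ell|+1)(|\ell|+2)(2|\ell|+5).
\]
For 20~keV electrons with $C_s=1$~m, $\vartheta=0.1$~mrad and $\ell=1000$, this is about $8\%$. For a weak einzel lens, Eqs.~\eqref{eq:flip} and \eqref{eq:C} give $\mathcal P_{\rm flip}=C^2\vartheta^2N/2\approx2\times10^{-10}$. The OAM conservation found in Ref.~\cite{Ding} is thus very accurate here, although it is not exact. At large $\ell$ the radial mixing is the effect that needs correction.

The results have several limits. The statements about $J$, $S_1$ and $S_2$ are exact, but the probabilities come from an asymptotic expansion whose remainder is not bounded here and is not uniform in $n$ and $\ell$. The ripples must be much longer than the beam radius. The existence proof does not optimize the length or the electrode geometry, and energy spread, misalignment and radiation are not included. The $120^\circ$ result concerns radial mixing only, since our construction with $J=0$ uses a larger advance. The interval between $117.8^\circ$ and $120^\circ$ remains undecided.

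\section{Conclusions}
The evolution of LG beams in an axisymmetric electrostatic field has been obtained from the Dirac equation with the leading spin--orbit, aberration and nonparaxial terms. Three complex integrals determine all transitions between modes.

The least Gouy advance that allows a nonzero field to have $S_1=S_2=0$, taken as an infimum over all potentials and energies, lies between $\arccos(-7/15)$ and $\arccos(-1/2)$. With a larger advance, the spin flip can be cancelled at the same time. Static round electric fields can then accelerate vortex states between any two energies with a mode loss of order $\eta^3$.

\end{document}
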